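\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Eis}{\mathrm{Eis}}

\begin{document}

\title[Modular points without the infinite fern]
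{Modular points in Eisenstein deformation spaces without the infinite fern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Xinyao Zhang: under a genericity
condition at $p$, the pseudo-deformation space of an odd reducible
two-dimensional mod $p$ Galois representation over $\Q$ has all its
components of characteristic zero and dimension $4$, and its modular points
are Zariski dense. We replace the eigencurve and the infinite fern by one
congruence between $q$-expansions, which puts every ordinary family in the
closure of the non-ordinary newforms. The same congruence rules out
components made of reducible pseudo-representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$, a finite set of primes $\Sigma\ni p$, and a finite
extension of $\Q_p$ with ring of integers $\cO$, uniformizer $\varpi$ and
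residue field $\F$. Given a continuous odd character
$\bar\chi:G_{\Q,\Sigma}\to\F^\times$, write $R^{\ps}$ for the universal
pseudo-deformation ring of $1+\bar\chi$ over $\cO$, with no condition on the
determinant. One expects every component of $\Spec R^{\ps}$ to have dimension
$4$ and to come from modular forms. The dimension is already a problem,
because $R^{\ps}$ has no presentation of the kind that Galois cohomology
provides for the deformation ring of a representation.

\subsection{Previous work}
For irreducible unobstructed residual representations, Gouv\^ea and Mazur
\cite{GM} proved the density of modular points by their infinite fern.
B\"ockle \cite{Bo01} and Allen \cite{Al19} reached obstructed cases by finding
a smooth modular point on each component. Deo \cite{Deo} carried this method
over to the reducible case when a certain residual $H^1$ is one-dimensional.
He observed that the missing step in general was a lower bound for the
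dimensions of the components.

Zhang \cite{Zh} supplied this bound and proved the theorem below. His bound
uses connectedness dimension and an analysis of reducible points based on
\cite[Proposition 2.4.4]{Deo}. He then finds ordinary points by combining
Pa\v{s}k\=unas' description of the local rings \cite{Pas} with Pan's ordinary
theorems \cite{Pan}. He studies these points in four cases, using
Newton--Thorne \cite{NT} at the cuspidal ones, and concludes by the infinite
fern \cite[Corollary 2.28]{Em}. The infinite fern is likewise the source of
the lower bound in the recent work \cite{OAI} on the $2$-adic Hecke algebra.

\subsection{Main results}
We reprove the main density theorem of \cite{Zh}, which is Theorem 1.2.1
(Theorem 5.3.1) there. Let $\omega$ be the mod $p$ cyclotomic character.

\begin{thm}[Theorem \ref{main}]\label{intro}
Suppose that $\bar\chi|_{G_{\Q_p}}\ne\omega^{\pm1}$. Then all irreducible
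components of $\Spec R^{\ps}$ have characteristic zero and Krull dimension
$4$, and the modular points are Zariski dense. More precisely, the points of
non-ordinary cuspidal newforms of level prime to $p$ are Zariski dense.
\end{thm}

The idea is to work with the closure $Y$ of the \emph{non-ordinary} newforms.
These forms are irreducible at $p$, so no component of $Y$ lies in the
ordinary locus. On the other hand, let $f$ be an eigenform, let
$\theta=q\,d/dq$, and let $m\ge1$. The series $\theta^mf$ is a limit of modular
forms, and $U_p$ is topologically nilpotent on it. It is therefore a limit of
linear combinations of non-ordinary eigenforms. This implies that $Y$ contains
every $3$-dimensional ordinary family, and hence has dimension at least $4$
along it.

We use this twice. The globally reducible locus is a union of ordinary
families, so it contains no component of $\Spec R^{\ps}$. The lower bound then
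follows from Mazur's bound for representations. Next, a single equation cuts
out an ordinary family on any given component, and a smooth point of this
family identifies the component with a component of $Y$.

\begin{rem}
1) We keep two deep inputs of \cite{Zh}: the ordinary theorems of
Skinner--Wiles and Pan (Theorem \ref{pan}) and the theorem of Newton--Thorne
(Theorem \ref{nt}). The proof of Theorem \ref{intro} does not use the
eigencurve, the infinite fern, connectedness dimension,
\cite[Proposition 2.4.4]{Deo}, the structure of local pseudo-deformation
rings, or any result of \cite{Zh}.

2) The plan of placing a smooth ordinary point on each component is that of
\cite{Bo01,Deo,Zh}. The facts we need about $\theta$ are Serre's \cite{Se}, and
it is well known that $\theta$-twists give points of the big Hecke algebra.
What appears to be new is their use to show that an ordinary family is never
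a component. The sources of the other lemmas are given where they occur.

3) The hypothesis at $p$ enters only through Lemma \ref{hyper}. In
Section \ref{exc} we recover Zhang's dimension statement without it. The
results of \cite{Zh} on totally real fields, on irreducible residual
representations and on weight one are not considered here.
\end{rem}

Section \ref{galois} contains the deformation theory. Section \ref{families}
produces classical points on ordinary families. Section \ref{density} proves
the congruence and deduces the theorem.

\subsection{Notations}
Put $G=G_{\Q,\Sigma}$ and $G_p=G_{\Q_p}$, and fix a decomposition map
$G_p\to G$. Let $I_p\subset G_p$ be the inertia group, $c\in G$ a complex
conjugation, $\Frob_\ell$ an arithmetic Frobenius, and $\varepsilon$ the
$p$-adic cyclotomic character. Choose $\gamma\in I_p$ with
$\varepsilon(\gamma)=1+p$. By class field theory, the restriction to $I_p$ of a
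character of $G_p$ factors through $\varepsilon:I_p\to\Z_p^\times$, and the
maximal abelian pro-$p$ quotient $\Gamma$ of $G$ is the product of
$\gamma^{\Z_p}$ and a finite group. Representations and cohomology are
continuous, and $h^i=\dim H^i$.

The theorem does not see nilpotents, so we let $(R,\km)$ be the reduced
quotient of $R^{\ps}$ and put $X=\Spec R$. Let $T:G\to R$ be the universal
pseudo-representation and $D$ its determinant. The elements $T(\Frob_\ell)$,
$\ell\notin\Sigma$, generate $R$ topologically over $\cO$. For $x\in X$ with
residue field $k(x)$, let $\rho_x$ be the semisimple representation over
$\overline{k(x)}$ with trace $T\bmod x$ \cite{Ro}. If the trace of
$\rho:G\to\GL_2(\Qpb)$ lifts $1+\bar\chi$, it defines a map $R\to\Qpb$, whose
kernel we call the \emph{point of $\rho$}.

Fix $\Qpb\cong\mathbb C$. By a \emph{newform} we mean a normalized cuspidal
newform $f=\sum a_nq^n$ of weight $k\ge2$ whose level is divisible only by
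primes in $\Sigma\setminus\{p\}$. Its representation $\rho_f$ is irreducible
and satisfies $\tr\rho_f(\Frob_\ell)=a_\ell$. It satisfies local--global
compatibility at all primes \cite{Ca,Sa}. At $p$ it is crystalline, with the
Hodge--Tate weights of $1\oplus\varepsilon^{k-1}$, and the crystalline
Frobenius of its dual has trace $a_p$ \cite{Sc}.

By an \emph{Eisenstein series} we mean the form $f$ of weight $k\ge3$ with
$a_n=\sum_{e\mid n}\nu_1(e)\nu_2(n/e)e^{k-1}$ for $n\ge1$. Here $\nu_1,\nu_2$ are
primitive Dirichlet characters unramified outside $\Sigma\setminus\{p\}$ with
$\nu_1\nu_2(-1)=(-1)^k$. Its level is the product of their conductors, and
$\rho_f=\nu_1\varepsilon^{k-1}\oplus\nu_2$.

\section{Galois deformation theory}\label{galois}

This section describes two closed subsets of $X$, and gives a lower bound for
dimensions and an upper bound for tangent spaces. The odd character
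$\bar\chi$ is arbitrary unless we say otherwise.

\subsection{Pseudo-representations}
We use Wiles' matrix coefficients \cite{Wi}. Let $H$ be $G$ or $G_p$, and
suppose that $\sigma\in H$ satisfies $\bar\chi(\sigma)\ne1$. By Hensel's lemma,
$t^2-T(\sigma)t+D(\sigma)$ has roots $\alpha,\beta\in R$ lifting
$1,\bar\chi(\sigma)$. Put
\[
a(g)=\frac{T(\sigma g)-\beta T(g)}{\alpha-\beta},\qquad d=T-a,\qquad
y(g,h)=a(gh)-a(g)a(h),
\]
and let $J_H\subset R$ be the ideal generated by the $y(g,h)$ with $g,h\in H$.

In a basis where $\rho_x(\sigma)=\operatorname{diag}(\alpha,\beta)$, we have
$\rho_x=\left(\begin{smallmatrix}a&b\\b'&d\end{smallmatrix}\right)$ and
$y(g,h)=b(g)b'(h)$. An $H$-stable line must be a coordinate axis, so
$\rho_x|_H$ is reducible if and only if $x\in V(J_H)$. The following identities
hold at every $x$, and hence in the reduced ring $R$:
\begin{equation}\label{ids}
\begin{aligned}
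y(gg',h)&=a(g)y(g',h)+d(g')y(g,h), & y(\sigma,h)&=0,\\
y(g,hh')&=a(h')y(g,h)+d(h)y(g,h'), & y(g,\sigma)&=0,\\
d(gh)&=d(g)d(h)+y(h,g).
\end{aligned}
\end{equation}
In particular $a$ and $d$ are characters of $H$ modulo $J_H$. The next lemma
is a form of the bound of Bella\"iche and Chenevier
\cite[\S\S1.5, 1.7]{BC}.

\begin{lem}\label{bc}
Let $x\in V(J_H)$ be such that $R/x$ is finite over $\cO$, and put
$\eta=a/d:H\to k(x)^\times$. Then
\[
\dim_{k(x)}J_H\otimes_Rk(x)\le h^1(H,\eta)\,h^1(H,\eta^{-1}).
\]
\end{lem}

\begin{proof}
A linear form $\mu$ on $J_H\otimes_Rk(x)$ is determined by the continuous
function $F(g,h)=\mu(y(g,h))/(d(g)a(h))$. By \eqref{ids}, $F$ is a cocycle for
$\eta$ in the first variable and for $\eta^{-1}$ in the second, and it vanishes
when either variable is $\sigma$. So $F$ lies in the tensor product of the two
spaces of cocycles vanishing at $\sigma$. These spaces inject into
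$H^1(H,\eta^{\pm1})$ because $\eta(\sigma)\ne1$.
\end{proof}

For $H=G$ we always take $\sigma=c$. If $y_0=y(g_0,h_0)$, then
\begin{equation}\label{model}
g\longmapsto\begin{pmatrix}a(g)&y(g,h_0)/y_0\\ y(g_0,g)&d(g)\end{pmatrix}
\end{equation}
is a homomorphism $G\to\GL_2(R[1/y_0])$, since at each point it is $\rho_x$
normalized by $b(g_0)=1$. We realize each $\rho_x$ over $k(x)$, either by
\eqref{model} or as $a\oplus d$. Its entries are then continuous functions with
values in a finite $R/x$-module. Thus the algebra
$\mathcal E_x=(R/x)[\rho_x(G_p)]$ is finite over $R/x$, and
$G_p\to\mathcal E_x^\times$ is continuous.

\subsection{The reducible locus and the ordinary locus}
Define
\[
X^{\Eis}=\{x:\rho_x\text{ is reducible}\}\ \subset\
X^{\ord}=\{x:\rho_x|_{G_p}\text{ is reducible}\},
\]
where reducibility is understood over $\overline{k(x)}$.

\begin{lem}\label{eis}
We have $X^{\Eis}=V(J_G)$ and $R/J_G\cong\cO[[\Gamma\times\Gamma]]$. Each
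component of $X^{\Eis}$ has dimension $3$ and contains the point of a sum of two
characters of finite order.
\end{lem}

\begin{proof}
The ring $\cO[[\Gamma\times\Gamma]]$ is reduced and parametrizes pairs of
characters lifting $(1,\bar\chi)$. The sum of the universal pair and the pair
$(a,d)$ define mutually inverse maps between this ring and $R/J_G$. It has the
form $\cO[\Delta][[t_1,t_2]]$ with $\Delta$ finite, and setting $t_1=t_2=0$ on a
component gives the required point.
\end{proof}

Pa\v{s}k\=unas \cite[\S9, Appendix B]{Pas} has much finer results than the next
lemma, but an equality of sets is all we need.

\begin{lem}\label{hyper}
If $\bar\chi|_{G_p}\ne\omega^{\pm1}$, then $X^{\ord}=V(r)$ for some $r\in\km$.
\end{lem}

\begin{proof}
If $\bar\chi|_{G_p}\ne1$, local duality and the Euler characteristic formula
give $h^1(G_p,\bar\chi^{\pm1})=1$. Then $J_{G_p}$ is principal, by Lemma
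\ref{bc} at $x=\km$.

Suppose that $\bar\chi|_{G_p}=1$. Since $h^1(G_p,\F_p)=2$, the maximal pro-$p$
quotient of $G_p$ is topologically generated by the images of two elements
$\sigma,\tau$. For $x\in X$ and $g\in G_p$, the Cayley--Hamilton identity gives
$(\rho_x(g)-1)^2\in\km\mathcal E_x$, so $\rho_x(g)^p\in1+\km\mathcal E_x$. Hence
$\rho_x(G_p)$ is a pro-$p$ group. Submodules of $\mathcal E_x$ are closed, so
$\rho_x(\sigma)$ and $\rho_x(\tau)$ generate $\mathcal E_x$ as an
$R/x$-algebra. Two invertible $2\times2$ matrices over an algebraically closed
field have a common eigenvector exactly when their commutator has trace $2$,
as one checks by putting one of them in Jordan form. So we may take
$r=T(\sigma\tau\sigma^{-1}\tau^{-1})-2$.
\end{proof}

\subsection{Components outside the reducible locus}
The comparison with deformation rings of non-split extensions used here goes
back to \cite[\S2]{SW}; see also \cite[\S2.3]{Pan}.

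\begin{prop}\label{mazur}
An irreducible component $C$ of $X$ which is not contained in $X^{\Eis}$ has
dimension at least $4$.
\end{prop}

\begin{proof}
Since $X\setminus\{\km\}$ is Jacobson, there is $x\in C$ with $\dim R/x=1$ which
lies neither in $X^{\Eis}$ nor on another component. The normalization
$\mathcal V$ of $R/x$ is a complete discrete valuation ring with finite residue
field $\F'$. Let $\cO'/\cO$ be the unramified extension with residue field
$\F'$. Choose $y_0=y(g_0,h_0)$ of least valuation in $\mathcal V$. Then
\eqref{model} defines a representation over $\mathcal V$. Its reduction
$\bar\rho$ has only scalar endomorphisms, because
$\bar\rho(c)=\operatorname{diag}(1,-1)$ and $b(g_0)=1$.

The universal deformation ring $R_{\bar\rho}$ is a quotient of a power series
ring over $\cO'$ in $h^1(G,\ad\bar\rho)$ variables by at most
$h^2(G,\ad\bar\rho)$ relations (\cite{Ma}, \cite[\S1.5]{Bo13}). As $\bar\rho$ is
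odd, the global Euler characteristic formula gives $h^1-h^2=3$. Hence
$R_{\bar\rho}\to\mathcal V$ factors through a domain quotient $B$ of
$R_{\bar\rho}$ with $\dim B\ge4$. The trace of the deformation $\rho_B$ gives a
map $R\to B$. Its kernel is a prime contained in $x$, and so is a point of $C$.
Thus the image $A$ of $R\otimes_\cO\cO'$ in $B$ satisfies $\dim A\le\dim C$.

Choose a basis in which $\rho_B(c)=\operatorname{diag}(1,-1)$ and $b(g_0)=1$.
Since $y_0\ne0$ in $B$, the matrices of $\rho_B$ are given by \eqref{model}.
Let $A'\subset B$ be the $A$-algebra generated by their entries. The entries
lie in the finite $A$-module $y_0^{-1}A$, so $A'$ is of finite type over $A$
and has the same fraction field. Put $\kn=\km_B\cap A'$. The dimension
inequality \cite[Theorem 15.5]{Mat} gives $\dim A'_\kn\le\dim A$. The entries
generate $B$ topologically over $\cO'$, so the completion of $A'_\kn$ surjects
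onto $B$. Therefore
\[
4\le\dim B\le\dim A'_\kn\le\dim A\le\dim C.\qedhere
\]
\end{proof}

\subsection{Tangent spaces}

\begin{thm}[Newton--Thorne {\cite[Theorem 5.4]{NT}}]\label{nt}
Let $f$ be a cuspidal eigenform of weight at least $2$ which does not have
complex multiplication by a subfield of $\Q(\mu_{p^\infty})$. Then the
Bloch--Kato Selmer group $H^1_f(\Q,\ad\rho_f)$ vanishes.
\end{thm}

This applies to all our newforms: their level is prime to $p$, so they cannot
have complex multiplication by a field ramified at $p$.

\begin{prop}\label{tangent}
Let $x\in X$ be the point of
\begin{enumerate}
\item a sum of two characters of finite order, or
\item $\rho_f\otimes\varepsilon^m$, where $f$ is a newform and $m\in\Z$.
\end{enumerate}
Then the maximal ideal of $R_x$ is generated by three elements.
\end{prop}

\begin{proof}
(1) By Lemma \ref{eis}, $R_x/J_GR_x$ is regular of dimension $2$. By Lemma
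\ref{bc}, it therefore suffices to show that $h^1(G,\eta)\le1$ for every
$\eta:G\to k(x)^\times$ of finite order. Let $L$ be the field cut out by $\eta$.
A class in $H^1(G,\eta)$ is a $\Gal(L/\Q)$-equivariant homomorphism
$G_{L,\Sigma}\to k(x)(\eta)$. Such a homomorphism is unramified away from $p$.
By class field theory and the finiteness of the class group, it is determined
by its restriction to $(\cO_L\otimes\Z_p)^\times$. The logarithm and the normal
basis theorem identify this group, tensored with $\Q$, with the regular
representation $\Q_p[\Gal(L/\Q)]$, in which $\eta$ occurs once.

(2) Put $W=\ad\rho_x$. A tangent vector at $x$ is a map
$R\to k(x)[t]/(t^2)$, and it is continuous because $R/x^2$ is finite over
$\cO$. Choose $y_0\notin x$. Then \eqref{model} turns the tangent vector into a
first-order deformation of $\rho_x$, whose trace determines the vector. So the
tangent space embeds in $H^1(G,W)$. By Theorem \ref{nt},
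\[
h^1(G,W)\le\sum_{\ell\in\Sigma}\bigl(h^1(\Q_\ell,W)-h^1_f(\Q_\ell,W)\bigr).
\]
The local components of a cuspidal representation of $\GL_2$ are generic.
Local--global compatibility and \cite[Lemma 1.1.3]{Al16} then give
$h^2(\Q_\ell,W)=h^0(\Q_\ell,W(1))=0$ for every $\ell$. For $\ell\ne p$ it follows
that $h^1=h^0=h^1_f$. For $\ell=p$ we get $h^1=h^0+4$, while $h^1_f=h^0+1$ by
\cite[Corollary 3.8.4]{BK}, since $W$ has Hodge--Tate weights $0,0,\pm(k-1)$.
The sum is therefore $3$.
\end{proof}

\begin{rem}
The calculation in (2) is Kisin's \cite[Theorem 8.2]{Ki}, and is also used in
\cite{Zh,OAI}. In (1) we work in weight one so that class field theory
suffices, as Bella\"iche and Dimitrov do on the eigencurve \cite{BD}.
\end{rem}

\section{Ordinary families}\label{families}

Here we state the ordinary theorems and draw two consequences from them.

\subsection{Ordinary finiteness and modularity}
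Let $B$ be a complete noetherian local $\cO$-algebra with residue field $\F$.
An \emph{ordinary triple} over $B$ consists of a pseudo-representation
$t:G\to B$ lifting $1+\bar\chi$ and characters $\psi_1,\psi_2:G_p\to B^\times$
such that $t|_{G_p}=\psi_1+\psi_2$ and
\begin{equation}\label{ord}
t(\sigma\tau g)-\psi_1(\sigma)t(\tau g)-\psi_2(\tau)t(\sigma g)
+\psi_1(\sigma)\psi_2(\tau)t(g)=0
\end{equation}
for all $\sigma,\tau\in G_p$ and $g\in G$; see \cite[Definition 5.3.1]{Pan}. When
$t=\tr\rho$, the left side is the trace of
$(\rho(\sigma)-\psi_1(\sigma))(\rho(\tau)-\psi_2(\tau))\rho(g)$.

\begin{thm}[Skinner--Wiles, Pan]\label{pan}
\leavevmode
\begin{enumerate}
\item Let $\chi:G\to\cO^\times$ be a de Rham lift of $\bar\chi$, and let
$(t,\psi_1,\psi_2)$ be an ordinary triple over $B$ with $\det t=\chi$. If the
values of $t$ and $\psi_1$ generate $B$ topologically, then the map
$\cO[[u]]\to B$, $u\mapsto\psi_1(\gamma)-1$, is finite.
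\item Let $\rho:G\to\GL_2(\Qpb)$ be irreducible, with trace lifting
$1+\bar\chi$. Suppose that
$\rho|_{G_p}\cong\left(\begin{smallmatrix}\psi_1&*\\0&\psi_2\end{smallmatrix}\right)$,
where $\psi_i|_{I_p}=\varepsilon^{n_i}$ for integers $n_1>n_2$. Then $\rho$ is a
twist of the representation attached to a cuspidal eigenform.
\end{enumerate}
\end{thm}

\begin{proof}
Both parts are contained in the case $F=\Q$ of \cite[Theorem 5.1.1]{Pan} if
$\bar\chi|_{G_p}\ne1$, which builds on \cite{SW}, and of
\cite[Theorem 6.1.1]{Pan} if $\bar\chi|_{G_p}=1$. In the former, the weight is
defined by whichever $\psi_i$ lifts $1$. This makes no difference, since
$\psi_1\psi_2=\chi$.
\end{proof}

\begin{lem}\label{triple}
For $z\in X^{\ord}$ there is an ordinary triple $(T,\psi_1,\psi_2)$ over a
domain $B_z\supset R/z$ which is finite over $R/z$ and is generated over it by
the values of $\psi_1$.
\end{lem}

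\begin{proof}
Choose a $G_p$-stable line in $\rho_z$ over $\overline{k(z)}$. Let $\psi_1$ and
$\psi_2$ be the characters on the line and on the quotient, and let $B_z$ be the
image of $\mathcal E_z$ acting on the line. It is a domain finite over $R/z$,
so it is complete and local. It contains the values of $\psi_1$ and of
$\psi_2=T-\psi_1$. Its residue field is $\F$, because each $\psi_1(g)$ reduces to
$1$ or $\bar\chi(g)$. Finally
$(\rho_z(\sigma)-\psi_1(\sigma))(\rho_z(\tau)-\psi_2(\tau))=0$, which gives
\eqref{ord}.
\end{proof}

Put $s_1=T(\gamma)-2$ and $s_2=D(\gamma)-1$. Both lie in $\km$.

\begin{prop}\label{finite}
At every point of $V(\varpi,s_2)$ we have $D=\bar\chi$. Moreover,
$X^{\ord}\cap V(\varpi,s_1,s_2)=\{\km\}$.
\end{prop}

\begin{proof}
At $z\in V(\varpi,s_2)$, the character $D\bar\chi^{-1}$ factors through the
finite $p$-group $\Gamma/\gamma^{\Z_p}$. It is trivial because $k(z)$ has
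characteristic $p$. If also $z\in X^{\ord}\cap V(s_1)$, then
$\psi_1(\gamma)=1$ in $B_z$. Theorem \ref{pan}(1), for any de Rham lift $\chi$,
shows that $B_z$ is finite over $\F$. Hence $z=\km$.
\end{proof}

\subsection{Classical points}

\begin{defn}
An \emph{ordinary family} is an irreducible closed subset of $X$ of dimension
$3$ contained in $X^{\ord}$. A point of $X$ is \emph{classical} if it is the
point of $\rho_f\otimes\varepsilon^m$, where $m\ge1$ and $f$ is a newform or an
Eisenstein series.
\end{defn}

\begin{prop}\label{classical}
Classical points are Zariski dense in every ordinary family.
\end{prop}

\begin{proof}
Let $z$ be the generic point of the family. By Proposition \ref{finite} and
Nakayama's lemma, the map
\[
\cO[[u_1,u_2]]\longrightarrow B_z,\qquad u_i\longmapsto\psi_i(\gamma)-1,
\]
is finite. It is injective, since both rings are domains of dimension $3$.
Write $\omega^{e_i}$ for the reduction of $\psi_i|_{I_p}$, and consider the
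integers $n_1,n_2$ with
\[
n_i\equiv e_i\pmod{p-1},\qquad n_2\ge1,\qquad n_1\ge n_2+2.
\]
The points $u_i=(1+p)^{n_i}-1$ are Zariski dense in $\Spec\cO[[u_1,u_2]]$, so
the points above them are dense in $\Spec B_z$. Each of the latter gives a
semisimple $\rho:G\to\GL_2(\Qpb)$ together with characters satisfying
$\psi_i|_{I_p}=\varepsilon^{n_i}$. Put $m=n_2$ and $k=n_1-n_2+1\ge3$. We show
that $\rho\otimes\varepsilon^{-m}$ comes from a newform or an Eisenstein series.

If $\rho$ is reducible, then
$\rho\otimes\varepsilon^{-m}=\nu_1\varepsilon^{k-1}\oplus\nu_2$. The characters
$\nu_i$ of $G$ are unramified at $p$, hence of finite order, and oddness gives
$\nu_1\nu_2(c)=(-1)^k$. So they define an Eisenstein series.

If $\rho$ is irreducible, then $\rho(G)$ spans the matrix algebra, and
\eqref{ord} gives $(\rho(\sigma)-\psi_1(\sigma))(\rho(\tau)-\psi_2(\tau))=0$. As
$\psi_1\ne\psi_2$, the second factor is nonzero for some $\tau$, and $G_p$ acts
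on its image by $\psi_1$. Theorem \ref{pan}(2) applies. Comparing Hodge--Tate
weights, we see that $\rho\otimes\varepsilon^{-m}$ comes from a cuspidal
eigenform of weight $k$. It is crystalline, because for $k\ge3$ both
$H^1_f(\Q_p,\psi_1/\psi_2)$ and $H^1(\Q_p,\psi_1/\psi_2)$ have dimension one. By
local--global compatibility, the conductor of the eigenform is divisible only
by primes in $\Sigma\setminus\{p\}$.
\end{proof}

\section{Zariski density of modular points}\label{density}

Let $\cN\subset X$ be the set of points of the representations $\rho_f$, where
$f$ is a newform with $|a_p(f)|<1$ and $\tr\rho_f$ lifts $1+\bar\chi$. Let $Y$
be the Zariski closure of $\cN$. The aim of this section is to show that $Y=X$.

\subsection{The theta operator}

\begin{lem}\label{disjoint}
The set $\cN$ does not meet $X^{\ord}$.
\end{lem}

\begin{proof}
Suppose that $\rho_f|_{G_p}$ is reducible. Its constituents are crystalline
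characters, so they are unramified twists of $1$ and $\varepsilon^{k-1}$. Then
$a_p(f)$ is the sum of two numbers of valuations $0$ and $k-1>0$, and is a unit.
\end{proof}

The following proposition takes the place of the infinite fern.

\begin{prop}\label{theta}
Every classical point lies in $Y$.
\end{prop}

\begin{proof}
Let $\lambda:R\to\cO'$ be the map defined by $\rho_f\otimes\varepsilon^m$, where
$f=\sum a_jq^j$ has weight $k$, level $N$ and character $\nu$, and $m\ge1$. Here
$\cO'\supset\cO$ is the ring of integers of a finite extension $K'$ of $\Q_p$
containing the $a_j$ and the values of $\nu$. Write $M_w$ for the space of
modular forms over $K'$ of weight $w$, level $N$ and character $\nu$. Let
$\xi\in R$ vanish on $\cN$, and let $n\ge1$. It suffices to prove that
$\lambda(\xi)\in p^n\cO'$.

\emph{Step 1. Approximating $\theta^mf=\sum j^ma_jq^j$.} For even $w\ge2$, let
$E_w$ be the series of Eisenstein of level one and constant term $1$. The
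operator $\theta-\frac{w}{12}E_2$ maps $M_w$ to $M_{w+2}$ for every $w$, and
$12\,\theta E_2=E_2^2-E_4$. By induction on $m$,
\[
\theta^mf=\sum_{j=0}^m f_jE_2^{\,j},\qquad f_j\in M_{k+2m-2j}.
\]
By \cite[\S2.1]{Se}, $E_2$ is a $p$-adic modular form of weight $2$. That is, it
is the uniform limit of rational modular forms $P_i$ of level one and weight
$2+w_i$, where $(p-1)\mid w_i$ and $w_i\to0$ in $\Z_p$. By the theorem of
Clausen and von Staudt, $E_w\equiv1\pmod{p^{e+1}}$ when $(p-1)p^e\mid w$.
Multiplying the $P_i$ by such series, we may assume that $w_i\to+\infty$ in
$\mathbb R$. The $f_j$ have bounded denominators, so the forms
\[
\sum_{j=0}^m f_j\,P_i^{\,j}E_{w_i}^{\,m-j}\in M_{k+2m+mw_i}
\]
converge uniformly to $\theta^mf$. Hence there are a weight $w$ and a form $h$
in the lattice $M=M_w\cap\cO'[[q]]$ with
\[
h\equiv\theta^mf\pmod{p^n},\qquad w>n,\qquad
w\equiv k+2m\pmod{(p-1)p^{n-1}}.
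\]

\emph{Step 2. Hecke operators.} Let $\bar h$ be the image of $h$ in
$M/p^nM\subset(\cO'/p^n)[[q]]$. Its coefficient of $q$ is $1$. For
$\ell\nmid N$, including $\ell=p$, the operator $T_\ell$ acts on $M$ by
\[
\sum b_jq^j\longmapsto\sum b_{\ell j}q^j+\nu(\ell)\ell^{w-1}\sum b_jq^{\ell j}.
\]
For $\ell\notin\Sigma$, the congruence on $w$ gives
\begin{equation}\label{eigen}
T_\ell\bar h=\ell^ma_\ell\,\bar h=\lambda(T(\Frob_\ell))\,\bar h.
\end{equation}
For $\ell=p$ the second sum disappears modulo $p^n$, since $w>n$. As $m\ge1$,
\begin{equation}\label{nilp}
T_p^{\,n}\bar h=\sum_j(p^nj)^ma_{p^nj}\,q^j=0.
\end{equation}
Let $\T$ be the $\cO'$-algebra of endomorphisms of $M$ generated by $T_p$ and
the $T_\ell$ with $\ell\notin\Sigma$. It is finite, flat and reduced, because
these operators are simultaneously diagonalizable over $\Qpb$. Let
$\kn\subset\T$ be the ideal generated by the maximal ideal of $\cO'$, by $T_p$,
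and by the $T_\ell-\ell^ma_\ell$. By \eqref{eigen} and \eqref{nilp}, a power of
$\kn$ kills $\bar h\ne0$. So $\kn$ is a maximal ideal, and $\T$ acts on $\bar h$
through its direct factor $\T_\kn$.

\emph{Step 3. Conclusion.} Consider an $\cO'$-algebra map $\T_\kn\to\Qpb$. It
sends $T_p$ to an element of positive valuation. The eigenvalues of $T_p$ on the
Eisenstein subspace of $M_w$ have the form $\nu_1(p)p^{w-1}+\nu_2(p)$ and are
units. So the map is the eigensystem of a newform $f'$ with $|a_p(f')|<1$. By
the definition of $\kn$ and Chebotarev's theorem, $\tr\rho_{f'}$ lifts
$1+\bar\chi$. Thus $f'$ gives a map $R\to\Qpb$ whose kernel lies in $\cN$.

The product of these finitely many maps is a continuous map
$\phi:R\to\prod\Qpb$ with $\phi(\xi)=0$. It sends $T(\Frob_\ell)$ to the element
$T_\ell$ of the closed subring $\T_\kn\subset\prod\Qpb$. The $T(\Frob_\ell)$
generate $R$ topologically, so $\phi(R)\subset\T_\kn$, and \eqref{eigen} gives
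$\phi(v)\bar h=\lambda(v)\bar h$ for all $v\in R$. Hence $\lambda(\xi)\bar h=0$.
Taking the coefficient of $q$, we obtain $\lambda(\xi)\in p^n\cO'$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
For every odd $\bar\chi$, the following hold.
\begin{enumerate}
\item Each ordinary family lies in an irreducible component of $Y$ of dimension
at least $4$.
\item Each irreducible component of $X$ has dimension at least $4$.
\end{enumerate}
\end{prop}

\begin{proof}
By Propositions \ref{classical} and \ref{theta}, an ordinary family $Z$ lies in
$Y$, hence in some component $Y_0$ of $Y$. Since $\cN$ is dense in $Y$, it meets
$Y_0$. It does not meet $Z$, by Lemma \ref{disjoint}. So $Z\subsetneq Y_0$, which
proves (1).

By Lemma \ref{eis}, the components of $X^{\Eis}$ are ordinary families. By (1),
none of them is a component of $X$. So no component of $X$ lies in $X^{\Eis}$,
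and (2) follows from Proposition \ref{mazur}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Suppose that $\bar\chi|_{G_p}\ne\omega^{\pm1}$. Then all irreducible components
of $X$ have characteristic zero and dimension $4$, and $Y=X$.
\end{thm}

\begin{proof}
By Lemma \ref{hyper} and Proposition \ref{finite}, we have
$V(\varpi,s_1,s_2,r)=\{\km\}$. Hence $\dim X\le4$, and both $V(\varpi)$ and
$V(r)=X^{\ord}$ have dimension at most $3$. Together with Proposition
\ref{lower}(2), this proves the first assertion.

Let $C$ be a component of $X$. Then $\dim(C\cap V(r))\ge3$, so $C$ contains an
ordinary family $Z$. This family contains a point $x$ of one of the two kinds in
Proposition \ref{tangent}. Indeed, if $Z\subset X^{\Eis}$, then $Z$ is a
component of $X^{\Eis}$ and Lemma \ref{eis} applies. Otherwise Proposition
\ref{classical} gives a classical point in $Z\setminus X^{\Eis}$.

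The ring $R$ is catenary and $\dim R/x=1$, so $\dim R_x\ge3$. By Proposition
\ref{tangent}, $R_x$ is regular, and so $C$ is the only component of $X$ through
$x$. By Proposition \ref{lower}(1), $x$ lies on a component of $Y$ of dimension
at least $4$. This is a component of $X$, and must therefore be $C$. Thus
$C\subset Y$.
\end{proof}

\begin{rem}
Let $\ell\in\Sigma\setminus\{p\}$. The conductor exponent at $\ell$ of a lift of
$1\oplus\bar\chi$ exceeds the Swan conductor of $\bar\chi$ by at most $2$. So
the levels of the newforms in $\cN$ divide one integer $N$ prime to $p$. The
theorem then identifies $R$ with the local factor at $1+\bar\chi$ of the big
Hecke algebra of level $N$ over $\cO$, since that factor is a reduced quotient
of $R$ whose spectrum contains $\cN$.
\end{rem}

\subsection{Dimensions in the exceptional case}\label{exc}
Proposition \ref{lower} needs no hypothesis at $p$. We can therefore combine it
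with Zhang's argument for the upper bound to recover
\cite[Theorem 6.3.3(2)]{Zh}. This takes one more input. Let $P$ be the
universal ring for pseudo-deformations of $(1+\bar\chi)|_{G_p}$ to $\F$-algebras
with determinant $\bar\chi$. As $p$ is odd, the corresponding ring with varying
determinant is $P[[t_1,t_2]]$. The latter is a domain by
\cite[Corollary 4.29]{BIP} and has dimension $5$ by \cite[Theorem 1]{BJ}. So $P$
is a domain of dimension $3$.

\begin{thm}
The components of $X$ have characteristic zero and dimension $4$ also when
$\bar\chi|_{G_p}=\omega^{\pm1}$.
\end{thm}

\begin{proof}
By Proposition \ref{lower}(2), it suffices to show that every domain quotient
$A$ of $R/(\varpi,s_2)$ has dimension at most $2$. The first assertion of
Proposition \ref{finite} gives a map $P\to A$. The second shows that its closed
fibre is a single point, so the map is finite. If $\dim A\ge3$, then
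$\Spec A\to\Spec P$ is surjective. The reducible locus of $\Spec P$ is the
deformation space over $\F$ of the trivial character of $G_p$, which has
dimension $2$. Its preimage $X^{\ord}\cap\Spec A$ then has dimension $2$. But
by Proposition \ref{finite}, the single equation $s_1=0$ cuts this preimage
down to a point, a contradiction.
\end{proof}

\end{document}
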